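# Universally measurable sets without the Ramsey property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that some subset of $[\omega]^\omega$ is universally measurable and globally Baire but lacks the Ramsey property. Earlier examples used hypotheses such as CH or $\operatorname{add}(\mathcal N)=\mathfrak c$. In fact, we construct a universally measurable, globally Baire function which maps $[a]^\omega$ onto $2^\omega$ for every infinite $a\subseteq\omega$. A variant on $\omega^\omega$ maps every dominating analytic set onto $2^\omega$, with consequences for the dominating topology and for Haar null sets. Finally, we remove the hypothesis $\operatorname{add}(\mathcal N)=\mathfrak c$ from B. D. Miller's theorem that the graph generated by a Borel function has a globally Baire $3$-coloring.

## 1. Introduction

A subset of a Polish space $X$ is *universally measurable* if it is measured by the completion of every finite Borel measure on $X$. It is *globally Baire* if its preimage under every continuous map from a Polish space into $X$ has the Baire property. Globally Baire sets are also called $\omega$-universally Baire [FMW] or Polish-universally Baire [EP]. A function between Polish spaces has one of these properties if the preimages of all Borel sets have it.

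A set $A\subseteq[\omega]^\omega$ has the *Ramsey property* if, for some infinite $a\subseteq\omega$,
$$[a]^\omega\subseteq A\qquad\text{or}\qquad[a]^\omega\cap A=\varnothing .$$
Borel sets have this property by the theorem of Galvin and Prikry [GP], and analytic sets have it by Silver's theorem [Si]. We consider whether these theorems can consistently be extended to all universally measurable sets, or at least to those which are also globally Baire.

Brown [Br], Corazza [Co] and Darji [Da] compared the Ramsey sets with the classes arising from measure and category. Under CH a counterexample is easy to obtain. One builds a scale meeting every $[a]^\omega$, and a set well-ordered by a Borel relation is universally null and perfectly meager by Recław's theorem [Re]. B. D. Miller [BM] proved that $\operatorname{add}(\mathcal N)=\mathfrak c$ yields universally measurable and globally Baire $3$-colorings of the shift graph on $[\omega]^\omega$. Such a coloring is not constant on any $[a]^\omega$.

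Universally null sets cannot provide an example in ZFC. In the Sacks model they all have size less than $\mathfrak c$ [CP, Theorem 1.1.4], and a set of that size misses $[a]^\omega$ for some member $a$ of any almost disjoint family of size $\mathfrak c$. To our knowledge, it has remained open whether ZFC gives a universally measurable set without the Ramsey property. We show that it does.

**Theorem** (Corollary 2.7). *There is a set $A\subseteq[\omega]^\omega$ which is universally measurable and globally Baire and does not have the Ramsey property.*

The set is assembled from Borel subsets of $\mathfrak b$ many disjoint $F_\sigma$ sets $Z_\alpha$. The members of $Z_\alpha$ consist of tight blocks whose lengths code $\alpha$. Given members of two different pieces, either the one with the larger index eventually dominates the other, or their interleaving reveals the smaller index. This alternative suffices for a Fubini argument which extends Recław's. Reading information from the interleaving of increasing sequences is an idea familiar from Todorčević's oscillation theory [To] and from Veličković and Woodin [VW].

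The construction gives continuum many colors, all of which occur on the branches of every Laver tree (Theorem 2.6). From this we obtain the following.

**Theorem** (Theorem 3.3). *There is a universally measurable, globally Baire function $\Psi:\omega^\omega\to2^\omega$ such that $\Psi[C]=2^\omega$ for every dominating analytic set $C$.*

It follows that a universally measurable, globally Baire set can fail to have the Baire property in the dominating topology. It also follows that a universally measurable subset of $\mathbb Z^\omega$ can fail to be Haar null although all its analytic subsets are Haar null.

Finally, we prove the category half of Miller's theorem in ZFC, and the measure half from $\operatorname{add}(\mathcal N)=\mathfrak b$ (Theorem 4.3).

Section 2 contains the main construction, and Section 3 its applications to dominating sets. Section 4 concerns graph colorings. Two open questions are stated in Section 5.

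## 2. A universally measurable coloring with no homogeneous set

We construct a function $\Phi:[\omega]^\omega\to2^\omega$ which is Borel on each of the sets $Z_\alpha$ and constant outside their union. Lemma 2.1 is a criterion for such a function to be measurable. Lemma 2.4, the main step, verifies the criterion, and Lemma 2.5 provides the required branches through Laver trees.

We identify an infinite subset of $\omega$ with its increasing enumeration. Write $x<^*y$ if $x(n)<y(n)$ for all but finitely many $n$, and define $\le^*$ similarly. The least size of a $\le^*$-unbounded family is $\mathfrak b$. A relation $\prec$ is *asymmetric* if $x\prec y$ and $y\prec x$ never both hold; in particular, it is irreflexive.

A *Laver tree* is a tree $T$ of strictly increasing finite sequences with a node $s$, its stem, such that every node is comparable with $s$ and every node extending $s$ has infinitely many immediate successors. Its set of branches is $[T]$. Every $[a]^\omega$ is of this form.

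### 2.1 Lemmas

Let $I$ be the null ideal of a finite Borel measure on a Polish space $X$, or the meager ideal of $X$. We use three standard properties.

* **(I1)** Every $W\subseteq X$ has a *Borel hull*: a Borel set $H\supseteq W$ such that every Borel $B\subseteq H$ with $B\cap W\in I$ belongs to $I$.
* **(I2)** If $R\subseteq X^2$ is Borel, then so is $\{x:R_x\notin I\}$ [Ke, 16.1 and 17.25].
* **(I3)** If $\prec$ is an asymmetric Borel relation and $H\notin I$ is Borel, then
$$\bigl\{x\in H:\{y\in H:x\not\prec y\}\notin I\bigr\}\notin I .$$

To see (I3), put $R=\{(x,y)\in H^2:x\not\prec y\}$. Since $H^2=R\cup R^{-1}$, the set $R$ is not null, respectively not meager, in $X^2$. Now apply the Fubini or Kuratowski–Ulam theorem.

The last step in the next proof is Recław's argument [Re]. Compare also [Go, Section 5], where universal nullity is lifted along a projection onto a universally null set.

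**Lemma 2.1.** Let $\langle Z_\alpha:\alpha<\kappa\rangle$ be pairwise disjoint Borel subsets of a Polish space $X$, and let $t_\alpha\in2^\omega$ for $\alpha<\kappa$. Let $\prec$ and $\lhd$ be asymmetric Borel relations on $X$ and $2^\omega$, respectively, and let $D:X^2\to2^\omega$ be Borel. Suppose that, whenever $\alpha<\beta<\kappa$, we have $t_\alpha\lhd t_\beta$ and
$$x\prec y\quad\text{or}\quad D(x,y)=t_\alpha\qquad(x\in Z_\alpha,\ y\in Z_\beta).\tag{1}$$
Then $\bigcup_{\alpha<\kappa}B_\alpha$ is universally measurable and globally Baire for every choice of Borel sets $B_\alpha\subseteq Z_\alpha$.

*Proof.* The hypotheses are preserved when $Z_\alpha$, $\prec$ and $D$ are pulled back along a continuous map. It therefore suffices to show that $\bigcup_\alpha B_\alpha$ is Borel modulo $I$, for $I$ as above. Put
$$S=\{\alpha<\kappa:Z_\alpha\in I\},\qquad W_\delta=\bigcup_{\alpha\in S\cap\delta}Z_\alpha\quad(\delta\le\kappa).$$
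By disjointness, $\kappa\smallsetminus S$ is countable. Thus it is enough to prove that $W_\kappa\in I$.

Otherwise, let $\delta$ be least such that $W=W_\delta\notin I$. Then $\delta$ is a limit ordinal, so $W_{\alpha+1}\in I$ for all $\alpha<\delta$. Let $H$ be a Borel hull of $W$, and put
$$R=\{(x,y)\in H^2:x\not\prec y\},\qquad E=\{x\in H:R_x\notin I\}.$$
By (I2) and (I3), $E$ is Borel and $E\notin I$. Define $\pi:X\to2^\omega$ by
$$\pi(x)(m)=1\iff\{y\in R_x:D(x,y)(m)=1\}\notin I .$$
This function is Borel by (I2).

Let $\alpha\in S\cap\delta$ and $x\in Z_\alpha$. By (1), the Borel set $\{y\in R_x:D(x,y)\ne t_\alpha\}$ meets $W$ only inside $W_{\alpha+1}$. By (I1), it belongs to $I$. Consequently,
$$\pi(x)=t_\alpha\qquad(\alpha\in S\cap\delta,\ x\in E\cap Z_\alpha).\tag{2}$$

Write $x\prec'y$ if $\pi(x)\lhd\pi(y)$. This is an asymmetric Borel relation. For $\alpha$ and $x$ as in (2), the Borel set $\{y\in E:x\not\prec'y\}$ again meets $W$ only inside $W_{\alpha+1}$, and so belongs to $I$. Hence
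$$\bigl\{x\in E:\{y\in E:x\not\prec'y\}\notin I\bigr\}$$
is a Borel subset of $H$ disjoint from $W$. It belongs to $I$ by (I1). This contradicts (I3) for $\prec'$ and $E$. ∎

For the rest of the paper, fix a $<^*$-increasing unbounded sequence $\langle f_\alpha:\alpha<\mathfrak b\rangle$ of strictly increasing functions. Let $t_\alpha\in2^\omega$ be the characteristic function of the range of $f_\alpha$. Write $t\lhd t'$ if $t,t'$ are the characteristic functions of infinite sets $x,x'$ with $x<^*x'$. Then $\lhd$ is Borel and asymmetric, and $t_\alpha\lhd t_\beta$ for $\alpha<\beta$.

For $i\in\omega$, let $e(i)\in2^\omega$ be its sequence of binary digits, so that $i=\sum_m e(i)(m)2^m$.

**Lemma 2.2.** For $\alpha<\mathfrak b$ there are integers $0=l^\alpha_0<l^\alpha_1<\cdots$ and a nondecreasing function $k_\alpha:\omega\to\omega\smallsetminus\{0\}$ with the following properties, where $N_\alpha(n)=|\{j:l^\alpha_j\le n\}|$.

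* **(a)** $e(l^\alpha_j)\to t_\alpha$ in $2^\omega$ as $j\to\infty$.
* **(b)** $l^\alpha_{j+1}-l^\alpha_j\le k_\alpha(l^\alpha_j)$ for every $j$.
* **(c)** $N_\alpha(n)/n\to0$.
* **(d)** $N_\alpha(n)k_\beta(n)/n\to0$ whenever $\alpha<\beta$.

*Proof.* Suppose that the objects with indices below $\beta<\mathfrak b$ have been chosen. For $\alpha<\beta$, use (c) to find $h_\alpha\in\omega^\omega$ such that
$$n\ge h_\alpha(m)\ \Longrightarrow\ n\ge4^mN_\alpha(n).$$
Choose a strictly increasing $h$ with $h(0)=0$ and $h_\alpha\le^*h$ for all $\alpha<\beta$. Put
$$m(n)=\max\{m:h(m)\le n\},\qquad k_\beta(n)=2^{m(n)+1}.$$
The function $m(n)$ is nondecreasing and tends to infinity. For $\alpha<\beta$ and large $n$, we have $n\ge h_\alpha(m(n))$, and hence $N_\alpha(n)k_\beta(n)/n\le2^{1-m(n)}$. This gives (d).

Given $l^\beta_j$, put $m=m(l^\beta_j)$. Let $l^\beta_{j+1}$ be the unique integer $i$ such that
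$$l^\beta_j+2^m\le i<l^\beta_j+2^{m+1},\qquad e(i)\restriction m=t_\beta\restriction m .$$
Then (a) and (b) hold. The differences $l^\beta_{j+1}-l^\beta_j$ tend to infinity, which gives (c). ∎

**Definition 2.3.** Let $Z_\alpha$ be the $F_\sigma$ set of all $x\in[\omega]^\omega$ such that, for all but finitely many $j$,
$$x(l^\alpha_{j+1}-1)\ \le\ f_\alpha\bigl(x(l^\alpha_j)\bigr)\ <\ x(l^\alpha_{j+2}).\tag{3}$$
For $x,y\in[\omega]^\omega$ and $1\le i\le n$, put
$$w_n(i)=|\{r<n:x(i-1)<y(r)<x(i)\}|.$$
Let $i_n$ be the least $i\in[1,n]$ at which $w_n$ attains its maximum, and let
$$M=\{n\ge1:y(n)\le x(n)\}.$$
These objects depend on $(x,y)$. Define a Borel function $D:([\omega]^\omega)^2\to2^\omega$ by
$$D(x,y)(m)=1\iff e(i_n)(m)=1\text{ for infinitely many }n\in M .$$

**Lemma 2.4.** Let $\alpha<\beta<\mathfrak b$, $x\in Z_\alpha$ and $y\in Z_\beta$. If $x\not<^*y$, then $x\ne y$ and $D(x,y)=t_\alpha$. In particular, the sets $Z_\alpha$ are pairwise disjoint.

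*Proof.* Write $k=k_\beta$ and $N=N_\alpha$. We first find a constant $C$ such that
$$|\{r<n:p\le y(r)\le f_\alpha(p)\}|\le Ck(n)\qquad(n,p\in\omega).\tag{4}$$
Since $f_\alpha<^*f_\beta$ and $y\in Z_\beta$, there is $j_0$ such that
$$f_\alpha\bigl(y(l^\beta_j)\bigr)<y(l^\beta_{j+2})\qquad(j\ge j_0).$$
The set counted in (4) is an interval $J$. For $j\ge j_0$ it cannot contain both $l^\beta_j$ and $l^\beta_{j+2}$, since $p\le y(l^\beta_j)$ implies $f_\alpha(p)<y(l^\beta_{j+2})$. Thus $J$ meets at most three of the intervals $[l^\beta_j,l^\beta_{j+1})$ with $j\ge j_0$. Each one that it meets begins below $n$, and so has length at most $k(n)$ by Lemma 2.2(b). Hence $|J|\le l^\beta_{j_0}+3k(n)$, which proves (4).

Now write $l_j=l^\alpha_j$, and consider the intervals spanned by the blocks of $x$:
$$K_0=[0,x(l_1-1)],\qquad K_j=[x(l_j),x(l_{j+1}-1)]\quad(j\ge1).$$
By (3), all but finitely many $K_j$ lie in an interval of the form $[p,f_\alpha(p)]$. After increasing $C$ to handle the exceptions, we obtain
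$$|\{r<n:y(r)\in K_j\}|\le Ck(n)\qquad(n,j\in\omega).\tag{5}$$
If $i\in[1,n]$ is not one of the $l_j$, then $x(i-1)$ and $x(i)$ belong to the same $K_j$. Therefore
$$i\notin\{l_j:j\in\omega\}\ \Longrightarrow\ w_n(i)\le Ck(n).\tag{6}$$

The hypothesis $x\not<^*y$ says that $M$ is infinite. Let $n\in M$. The $n$ points $y(0),\dots,y(n-1)$ lie in $[0,x(n)]$. This interval is covered by the sets $K_j$ with $l_j\le n$, together with the gaps $(x(l_j-1),x(l_j))$ with $1\le l_j\le n$. By (5),
$$n\le N(n)\bigl(Ck(n)+w_n(i_n)\bigr).$$
By Lemma 2.2(d), it follows that for all large $n\in M$,
$$w_n(i_n)\ \ge\ \frac{n}{2N(n)}\ >\ Ck(n).\tag{7}$$

By (6) and (7), $i_n$ is one of the $l_j$ for all large $n\in M$. Moreover, $x(i_n)\ge w_n(i_n)$, and $w_n(i_n)\to\infty$ along $M$ by (7) and Lemma 2.2(c). Thus $i_n\to\infty$ along $M$. Lemma 2.2(a) now gives $e(i_n)\to t_\alpha$ along $M$, so $D(x,y)=t_\alpha$.

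Finally, $x=y$ would make every $w_n(i)$ zero, contrary to (7). Since $x\not<^*x$ always holds, this also proves disjointness. ∎

For $x\in Z_\alpha$, define $b_\alpha(x)\in2^\omega$ by
$$b_\alpha(x)(j)=1\iff f_\alpha\bigl(x(l^\alpha_{2j})\bigr)<x(l^\alpha_{2j+1}).$$
The map $b_\alpha$ is continuous on $Z_\alpha$.

**Lemma 2.5.** For every Laver tree $T$ there is $\alpha<\mathfrak b$ with the following property. For every $b\in2^\omega$, there is $x\in[T]\cap Z_\alpha$ such that $b_\alpha(x)$ and $b$ differ in only finitely many coordinates.

*Proof.* Let $s$ be the stem of $T$. For each $p$, only finitely many nodes have all their entries below $p$. We may therefore choose $g(p)$ so that every such node extending $s$ can be extended in $T$ by $p$ further entries, all in $[p,g(p)]$. By unboundedness, there is $\alpha$ such that $g(p)\le f_\alpha(p)$ for infinitely many $p$.

Let $t\in T$ extend $s$, and let $q\ge1$ and $v\in\omega$. Then $t$ can be extended in $T$ by entries $u_0<\dots<u_{q-1}$ satisfying
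$$v<u_0,\qquad u_{q-1}\le f_\alpha(u_0).\tag{8}$$
Indeed, take $p$ larger than $q$, $v$ and the entries of $t$, with $g(p)\le f_\alpha(p)$. Keep the first $q$ of the $p$ further entries given by the choice of $g(p)$. Then $u_{q-1}\le g(p)\le f_\alpha(p)\le f_\alpha(u_0)$.

Write $l_j=l^\alpha_j$ and fix $b\in2^\omega$. Choose $j_0\ge1$ with $l_{2j_0}\ge|s|$, and begin with any node of $T$ of length $l_{2j_0}$. Partition $[l_{2j_0},\infty)$ into intervals as follows. For $j\ge j_0$, keep $[l_{2j},l_{2j+2})$ as one interval if $b(j)=0$. If $b(j)=1$, divide it into $[l_{2j},l_{2j+1})$ and $[l_{2j+1},l_{2j+2})$.

Define $x\in[T]$ on these intervals successively by (8), each time taking for $v$ the value of $f_\alpha$ at the last entry already chosen. Since $f_\alpha$ is increasing, for $l_{2j_0}\le r\le r'$ we have
$$x(r')\le f_\alpha(x(r))\iff r\text{ and }r'\text{ lie in the same interval of the partition}.$$
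For $j\ge2j_0$, the indices $l_j$ and $l_{j+1}-1$ lie in the same interval, whereas $l_j$ and $l_{j+2}$ do not. Thus $x\in Z_\alpha$. The same equivalence gives $b_\alpha(x)(j)=b(j)$ for $j\ge j_0$. ∎

### 2.2 Conclusion

**Theorem 2.6.** There is a universally measurable, globally Baire function $\Phi:[\omega]^\omega\to2^\omega$ which maps $[T]$ onto $2^\omega$ for every Laver tree $T$.

*Proof.* Fix a bijection $\langle\cdot,\cdot\rangle:\omega^2\to\omega$, and define $\psi:2^\omega\to2^\omega$ by $\psi(b)(m)=\limsup_n b(\langle m,n\rangle)$. This is a Borel surjection which is invariant under finite changes of its argument. Put
$$\Phi(x)=\begin{cases}\psi(b_\alpha(x))&\text{if }x\in Z_\alpha,\\ (0,0,\dots)&\text{if }x\notin\bigcup_{\alpha<\mathfrak b}Z_\alpha .\end{cases}$$
This is well defined by Lemma 2.4. By Lemma 2.5, it maps every $[T]$ onto $2^\omega$.

Lemma 2.4 also verifies the hypotheses of Lemma 2.1, with $<^*$ as $\prec$. The preimage under $\Phi$ of a Borel set consists of a Borel subset of each $Z_\alpha$, possibly together with the complement of $\bigcup_\alpha Z_\alpha$. By Lemma 2.1, it is universally measurable and globally Baire. ∎

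**Corollary 2.7.** There is a universally measurable, globally Baire set $A\subseteq[\omega]^\omega$ such that both $A$ and its complement meet $[T]$ for every Laver tree $T$. In particular, $A$ does not have the Ramsey property.

*Proof.* Take $A=\{x:\Phi(x)(0)=1\}$. ∎

**Remark 2.8.** Feng, Magidor and Woodin [FMW] call a set universally Baire if its continuous preimages in arbitrary topological spaces have the Baire property. By Ellentuck's theorem [El], $A$ lacks the Baire property in the Ellentuck topology, which refines the usual one. Thus a set which is both globally Baire and universally measurable need not be universally Baire. The variants of universal Baireness are separated under CH in [EP].

## 3. Dominating analytic sets

A set $C\subseteq\omega^\omega$ is *dominating* if every $g\in\omega^\omega$ satisfies $g\le^*z$ for some $z\in C$. We transfer Theorem 2.6 to dominating analytic sets by means of the following dichotomy.

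**Fact 3.1** ([AM, Theorem 3]). For every analytic $B\subseteq\omega^\omega$, one of the following holds.

1. There is a nonempty tree $L\subseteq\omega^{<\omega}$, each node of which has infinitely many immediate successors, such that $[L]\subseteq B$.
2. There is a nonempty tree $H\subseteq\omega^{<\omega}$, each node of which has cofinitely many immediate successors, such that $[H]\cap B=\varnothing$.

Define a continuous map $z\mapsto z^*$ from $\omega^\omega$ to $[\omega]^\omega$ by
$$z^*(0)=0,\qquad z^*(n+1)=z^*(n)+1+z(z^*(n)).$$
The next lemma is essentially known; see [GRSS] and [BL]. We include the deduction from Fact 3.1.

**Lemma 3.2.** If $C$ is dominating and analytic, then $C^*=\{z^*:z\in C\}$ contains all branches of some Laver tree.

*Proof.* For each strictly increasing finite sequence $s$, apply Fact 3.1 to $B_s=\{u:s^\frown u\in C^*\}$. If the first alternative holds for some $s$, then placing $L$ above $s$ gives the required tree.

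Otherwise, choose $H_s$ as in the second alternative for every $s$. For $t\in H_s$, choose $\varphi_s(t)$ such that $t^\frown m\in H_s$ whenever $m\ge\varphi_s(t)$. Let $g(p)$ bound the finitely many values $\varphi_s(t)$ for which $s^\frown t$ is strictly increasing with all entries at most $p$.

Take $z\in C$ with $g\le^*z$. There is $n_0\ge1$ such that $z^*(n)\ge g(z^*(n-1))$ for all $n\ge n_0$. Write $z^*=s^\frown u$ with $|s|=n_0$. By induction, every initial segment of $u$ lies in $H_s$. Thus $u\in[H_s]\cap B_s$, a contradiction. ∎

**Theorem 3.3.** There is a universally measurable, globally Baire function $\Psi:\omega^\omega\to2^\omega$ which maps every dominating analytic set onto $2^\omega$.

*Proof.* Put $\Psi(z)=\Phi(z^*)$. Both classes of sets are closed under continuous preimages, so Theorem 2.6 and Lemma 3.2 apply. ∎

Put $A_i=\{z:\Psi(z)(0)=i\}$ for $i<2$. Neither set contains a dominating analytic set. Since both have the Baire property, one of them contains a nonmeager, hence unbounded, Borel set. The same holds for any globally Baire function, so "dominating" cannot be replaced by "unbounded" in Theorem 3.3.

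The *dominating topology* on $\omega^\omega$, associated with Hechler forcing, has the basic open sets
$$U(s,g)=\{z\supseteq s:z(n)\ge g(n)\text{ for all }n\ge|s|\}.$$

**Corollary 3.4.** The universally measurable, globally Baire set $A_0$ does not have the Baire property in the dominating topology.

*Proof.* Otherwise, $A_0$ or $A_1$ contains a set $C=U\cap\bigcap_nO_n$, where $U$ is basic open and each $O_n$ is dense open in this topology. Basic sets with the same $s$ intersect, so the topology is ccc. We may therefore assume that each $O_n$ is a countable union of basic sets. Basic sets are closed in the usual topology, so $C$ is then Borel.

Given $g$, choose a decreasing sequence of basic sets $U(s_n,g_n)\subseteq U\cap O_n$ with $|s_n|\ge n$ and $g_n\ge g$. The point $\bigcup_ns_n$ belongs to all of them, so it lies in $C$ and eventually dominates $g$. Hence $C$ is dominating, a contradiction. ∎

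A universally measurable subset of $\mathbb Z^\omega$ is *Haar null* if some Borel probability measure vanishes on all its translates. A countable union of such sets is Haar null [Ch]. Elekes, Poór and Vidnyánszky [EPV] proved that every analytic subset of $\mathbb Z^\omega$ which is not Haar null has a closed subset which is not Haar null. This fails for universally measurable sets.

**Corollary 3.5.** There is a universally measurable subset of $\mathbb Z^\omega$ which is not Haar null, but all of whose analytic subsets are Haar null.

*Proof.* Let $|z|$ denote the coordinatewise absolute value of $z\in\mathbb Z^\omega$. The two universally measurable sets $\{z:|z|\in A_i\}$ cover $\mathbb Z^\omega$, so one of them is not Haar null. Let $C$ be an analytic subset of that set.

The analytic set $\{|z|:z\in C\}$ is not dominating. Thus there is $g$ such that every $z\in C$ satisfies $|z(n)|<g(n)$ for infinitely many $n$. Let $\mu$ be the product of the uniform measures on intervals of size $2^n(2g(n)+1)$. By the Borel–Cantelli lemma, every translate of $C$ is $\mu$-null. ∎

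## 4. Graphs generated by Borel functions

For a Borel function $F$ from a Polish space $X$ to itself, let $\mathcal G_F$ be the graph joining $x$ to $F(x)$ whenever these points differ. The *shift graph* is the case $X=[\omega]^\omega$, $F(x)=x\smallsetminus\{\min x\}$. In this section, colorings give adjacent points different colors. A set $Y$ is *invariant* if $F^{-1}[Y]=Y$.

We cover $X$ by Borel sets on which $\mathcal G_F$ has a Borel $3$-coloring, and color each point according to the first set containing it. The Borel colorings are standard; see [BM] and, for non-dominating subsets of the shift graph, [TV]. Lemma 4.2 allows them to be combined in ZFC.

**Lemma 4.1.** Let $Y$ be an invariant Borel set, and let $B\subseteq Y$ be Borel. Suppose that every forward orbit in $Y$ visits both $B$ and $Y\smallsetminus B$ infinitely often. Then $\mathcal G_F$ has a Borel $3$-coloring on $Y$.

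*Proof.* The set $B'=\{x\in B:F(x)\notin B\}$ is independent and meets every forward orbit in $Y$. Give its points color $2$. Color any other $x\in Y$ by the parity of the least $n$ with $F^n(x)\in B'$. ∎

**Lemma 4.2.** The union of an increasing transfinite sequence of $G_\delta$ subsets of a Polish space differs from some countable subunion by a meager set.

*Proof.* Let $U$ be the union. Choose countably many terms whose union is dense in $U$. If their indices are cofinal, their union is $U$. Otherwise, a single term $G$ contains all of them. Then $G$ is a dense $G_\delta$ subset of $\overline U$. Hence $\overline U\smallsetminus G$ is meager in $\overline U$, and therefore in the whole space. ∎

**Theorem 4.3.** For every Borel function $F:X\to X$, the graph $\mathcal G_F$ has a globally Baire $3$-coloring. If $\operatorname{add}(\mathcal N)=\mathfrak b$, the coloring can be chosen to be universally measurable as well.

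*Proof.* Fix a base $\langle V_n:n\in\omega\rangle$ of $X$. Put $d(x)=0$ if $F(x)=x$, and otherwise
$$d(x)=1+\min\{n:x\in V_n,\ F(x)\notin V_n\}.$$
This is a Borel coloring with countably many colors. Write $d_n(x)=d(F^n(x))$.

If the orbit of $x$ reaches a fixed point, color $x$ by the parity of the number of steps needed. Among the remaining points, consider those with $d_{n+1}(x)<d_n(x)$ for infinitely many $n$. Lemma 4.1 applies to this set, with $B$ defined by $d(F(x))<d(x)$. It remains to color the invariant Borel set $X'$ on which $d_n(x)$ is eventually strictly increasing.

For $\alpha<\mathfrak b$, put
$$G_\alpha=\{x\in X':d_{n+1}(x)\le f_\alpha(d_n(x))\text{ for infinitely many }n\}.$$
These invariant Borel sets increase with $\alpha$. For $x\in X'$, let $g_x(p)=d_{n+1}(x)$, where $n$ is least with $d_n(x)\ge p$. Since $f_\alpha$ is increasing,
$$f_\alpha\not\le^*g_x\ \Longrightarrow\ x\in G_\alpha .\tag{9}$$
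In particular, the sets $G_\alpha$ cover $X'$.

Each $G_\alpha$ has a Borel $3$-coloring $c_\alpha$. On the part where $d_{n+1}(x)>f_\alpha(d_n(x))$ for infinitely many $n$, apply Lemma 4.1 with $B$ defined by $d(F(x))\le f_\alpha(d(x))$. For the other part, put $p_0=0$ and $p_{i+1}=f_\alpha(p_i)+1$. There the sequence $d_n(x)$ tends to infinity and eventually skips none of the intervals $[p_i,p_{i+1})$. So Lemma 4.1 applies with $B$ defined by $d(x)\in\bigcup_i[p_{2i},p_{2i+1})$.

Put $U_\delta=\bigcup_{\alpha<\delta}G_\alpha$ and $Y_\alpha=G_\alpha\smallsetminus U_\alpha$. The sets $Y_\alpha$ are invariant and partition $X'$. Using $c_\alpha$ on $Y_\alpha$ completes a $3$-coloring $c$ of $\mathcal G_F$.

Let $h:P\to X$ be continuous, with $P$ Polish. Passing to a dense $G_\delta$ subset of $P$, we may assume that all the maps $d_n\circ h$ are continuous and that $h^{-1}[X']$ is clopen. Then every $h^{-1}[G_\alpha]$ is $G_\delta$. We use the same letters for sets and their preimages under $h$. By Lemma 4.2, the meager ideal $I$ of $P$ satisfies:
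$$\text{for every }\delta\le\mathfrak b,\ U_\delta\text{ equals, modulo }I,\text{ a countable union of sets }G_\alpha\text{ with }\alpha<\delta.\tag{10}$$
Thus each $Y_\alpha$ is Borel modulo $I$, and $S=\{\alpha:Y_\alpha\notin I\}$ is countable. By induction on $\delta\le\mathfrak b$, using (10) at limits, we have $U_\delta\smallsetminus\bigcup_{\alpha\in S}Y_\alpha\in I$. Taking $\delta=\mathfrak b$ shows that each color class of $c\circ h$ is Borel modulo $I$. Hence $c$ is globally Baire.

Now assume $\operatorname{add}(\mathcal N)=\mathfrak b$, and let $I$ be the null ideal of a finite Borel measure on $X$. For $\delta<\mathfrak b$, statement (10) follows by taking a countable subunion of maximal measure and using additivity. For $\delta=\mathfrak b$, the Borel–Cantelli lemma gives $g$ such that $g_x\le^*g$ for almost every $x\in X'$. If $f_\alpha\not\le^*g$, then $X'\smallsetminus G_\alpha$ is null by (9). Thus (10) holds for $I$, and the same induction shows that $c$ is measurable. ∎

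## 5. Discussion

A universally measurable finite coloring of the shift graph would be a stronger failure of the Galvin–Prikry theorem than the one in Corollary 2.7. Lemma 2.1 does not provide such a coloring, because the sets $Z_\alpha$ cover only part of $[\omega]^\omega$.

**Question 5.1.** Does ZFC prove that the shift graph has a universally measurable $3$-coloring?

The remark after Theorem 3.3 uses the Baire property, so it does not apply to sets which are only universally measurable.

**Question 5.2.** Does ZFC prove that there is a universally measurable subset of $\omega^\omega$ which, together with its complement, meets every unbounded analytic set?

## References

[AM] A. W. Miller, *Hechler and Laver trees*, arXiv:1204.5198.

[BL] J. Brendle and B. Löwe, *Solovay-type characterizations for forcing-algebras*, J. Symbolic Logic 64 (1999).

[BM] B. D. Miller, *Measurable chromatic numbers*, J. Symbolic Logic 73 (2008), 1139–1157.

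[Br] J. B. Brown, *The Ramsey sets and related sigma algebras and ideals*, Fund. Math. 136 (1990), 179–185.

[Ch] J. P. R. Christensen, *On sets of Haar measure zero in abelian Polish groups*, Israel J. Math. 13 (1972).

[Co] P. Corazza, *Ramsey sets, the Ramsey ideal, and other classes over $\mathbb R$*, J. Symbolic Logic 57 (1992).

[CP] K. Ciesielski and J. Pawlikowski, *The Covering Property Axiom, CPA*, Cambridge University Press, 2004.

[Da] U. B. Darji, *Uniformly completely Ramsey sets*, Colloq. Math. 64 (1993), 163–171.

[El] E. Ellentuck, *A new proof that analytic sets are Ramsey*, J. Symbolic Logic 39 (1974), 163–165.

[EP] M. Elekes and M. Pálfy, *On various notions of universally Baire sets and reflection of non-Baire property in Cantor sets*, arXiv:2610.36265.

[EPV] M. Elekes, M. Poór and Z. Vidnyánszky, *Haar-positive closed subsets of Haar-positive analytic sets*, arXiv:2003.06854.

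[FMW] Q. Feng, M. Magidor and W. H. Woodin, *Universally Baire sets of reals*, in Set Theory of the Continuum, Springer, 1992.

[Go] T. Goto, *Forcing and cardinal invariants of universally null sets*, arXiv:2607.12936.

[GP] F. Galvin and K. Prikry, *Borel sets and Ramsey's theorem*, J. Symbolic Logic 38 (1973), 193–198.

[GRSS] M. Goldstern, M. Repický, S. Shelah and O. Spinas, *On tree ideals*, Proc. Amer. Math. Soc. 123 (1995).

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[Re] I. Recław, *Some additive properties of special sets of reals*, Colloq. Math. 62 (1991).

[Si] J. Silver, *Every analytic set is Ramsey*, J. Symbolic Logic 35 (1970), 60–64.

[To] S. Todorčević, *Partition Problems in Topology*, Contemp. Math. 84, American Mathematical Society, 1989.

[TV] S. Todorčević and Z. Vidnyánszky, *A complexity problem for Borel graphs*, Invent. Math. 226 (2021).

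[VW] B. Veličković and W. H. Woodin, *Complexity of reals in inner models of set theory*, Ann. Pure Appl. Logic 92 (1998).
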